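\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wfs}{\operatorname{wfs}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Which bottlenecks determine homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which bottlenecks of a smooth compact variety control the
sample density needed to recover its homology. For a variety of
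dimension $m$, in any ambient dimension, a sample that is dense relative
to the bottlenecks of order at most $k$ determines the $i$th mod $2$
Betti number if and only if $k\geq \min\{i,m-i\}+2$. In particular,
order $\lfloor m/2\rfloor+2$ suffices for all of them and no smaller
order does. Ordinary bottlenecks see very little: any two closed
connected surfaces, and any two closed connected orientable
$3$-manifolds, have algebraic models that are arbitrarily close to each
other and have no ordinary bottleneck of radius less than one.
\end{abstract}

\maketitle

\section{Introduction}

The homology of a compact manifold $X\subset\RR^n$ can be read off from
a finite sample, provided that the sample is dense compared with a
suitable feature size of $X$. The reach is one such size \cite{NSW}, and
the weak feature size $\wfs(X)$ is a larger one \cite{CL,CEH}. When $X$
is a real variety, samples of any prescribed density can be computed
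from its equations \cite{DEHH,DEG}. It remains to find a feature size
that is both large and cheap to compute.

Di Rocco, Eklund and G\"afvert \cite{DEG} proposed to use
\emph{bottlenecks}. A bottleneck of order $k$ consists of $k$ points of
$X$ on a sphere whose center lies in their convex hull and in all their
normal spaces. Let $b_k$ be the least radius of such a sphere and put
$b_{\leq k}=\min\{b_2,\dots,b_k\}$. Ordinary bottlenecks, those of order
two, are well understood \cite{E,DEW}, but each further order adds a
point of $X$ to the unknowns of the polynomial system. The homology
guarantee \cite[Theorem 5.4]{DEG} concerns $H_0$ and $H_1$ and involves
all orders. Its authors conjectured that for generic $X$ the minimum
over all orders is $b_2$, so that pairs of points would be enough. The
sequel \cite{DEEGH} obtains all homology groups by computing $\wfs(X)$,
using orders up to $n+1$.

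Both papers contain curves whose weak feature size is attained at a
bottleneck of order greater than two. These examples leave the
underlying question open, because a sample could still determine the
homology after the thickenings of $X$ have stopped doing so. We
formulate the question without reference to any reconstruction method.
Write $d_H$ for the Hausdorff distance.

\begin{defn*}
Bottlenecks of order at most $k$ \emph{determine} an invariant of closed
$m$-manifolds if there is a $c>0$ such that the invariant agrees on any
two smooth closed $m$-manifolds $X,X'\subset\RR^n$, for any $n$, with
\[
d_H(X,X')<c\min\{b_{\leq k}(X),\,b_{\leq k}(X')\}.
\]
\end{defn*}

Our main result is the complete answer for Betti numbers.

\begin{thm*}[\ref{thm:main}]
Let $k\geq2$ and $0\leq i\leq m$. Bottlenecks of order at most $k$
determine the $i$th mod $2$ Betti number of closed $m$-manifolds if and
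only if
\[
k\geq\min\{i,m-i\}+2 .
\]
The same holds if only nonsingular real algebraic sets are considered.
\end{thm*}

Sufficiency is proved in Section~\ref{sec:homology} and comes with an
algorithm. It involves neither the curvature nor the ambient dimension.
For surfaces and threefolds it uses only pairs and triples of points.

\begin{thm*}[\ref{cor:all}]
Let $k=\lfloor m/2\rfloor+2$ and let $E$ be a finite set with
$d_H(E,X)<\epsilon\leq b_{\leq k}(X)/4$. Then the \v{C}ech complexes of
$E$ at radii $\epsilon$ and $3\epsilon$ determine the mod $2$ homology
of $X$, and its integral homology if $X$ is orientable.
\end{thm*}

This density can be arbitrarily coarse compared with the weak feature
size (Example~\ref{ex:wfs}). The proof is a short combination of known
tools. The first is that a critical point of a distance function with
$j$ nearest points has index at least $j-1$. We use the version for
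finite sets in \cite{BE}; see \cite{ACD,GLRS,SYM} for generic
submanifolds. The others are the interleaving argument of
\cite{CL,CEH} and Poincar\'e duality.

Most of the work goes into necessity.

\begin{defn*}
Finitely many closed manifolds are \emph{$k$-indistinguishable} if for
every $\epsilon>0$ they are diffeomorphic to nonsingular real algebraic
subsets of one space $\RR^n$, all with $b_{\leq k}\geq1$ and at mutual
Hausdorff distances less than $\epsilon$.
\end{defn*}

A sample of one of these sets is then a sample of each of the others, up
to an additional error $\epsilon$. So no procedure that tolerates a
positive error can tell them apart, whatever density it requires.

\begin{thm*}[\ref{thm:hide} and \ref{cor:two}]
If $p,q\geq k-1$, then $S^{p+q}$ and any connected sum of copies of
$S^p\times S^q$ are $k$-indistinguishable. Any two closed connected
surfaces are $2$-indistinguishable, and so are any two closed connected
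orientable $3$-manifolds. For $m\geq4$, every finitely presented group
is the fundamental group of a manifold that is $2$-indistinguishable
from $S^m$.
\end{thm*}

The examples persist under $C^2$-small perturbations, so genericity does
not help. Note that the topology cannot be hidden by making it small,
since a small handle has a narrow bottleneck. We make it thin instead.
In Section~\ref{sec:spheres} we fold a sphere onto the cone over a
skeleton of a simplex. This folding is classical in the study of Urysohn
width (see \cite{AKV} for that circle of ideas). The new point is that
it can be approximated by smooth embeddings with no narrow bottlenecks
of low order. In Section~\ref{sec:hide} we use such spheres to fill one
boundary in two topologically different ways with almost the same
image.

\section{Geometrical background}\label{sec:background}

Manifolds are smooth and embeddings are of class $C^2$. For
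$A\subset\RR^n$ we write $A_r$ for the set of points at distance less
than $r$ from $A$.

\begin{defn}
Let $\Theta:X\to\RR^n$ be an embedding. A \emph{balanced tuple} consists
of points $x_1,\dots,x_j\in X$, not all equal, and weights
$\lambda_i>0$ with $\sum\lambda_i=1$, such that for
$z=\sum\lambda_i\Theta(x_i)$ each vector $\Theta(x_i)-z$ is normal to
$\Theta(X)$ at $\Theta(x_i)$. Its diameter is that of the set
$\{\Theta(x_i)\}$. It is a \emph{bottleneck} of radius $R$ if
$|\Theta(x_i)-z|=R$ for all $i$. A bottleneck is \emph{geometric} if $R$
is the distance from $z$ to $\Theta(X)$.
\end{defn}

The number $b_{\leq k}$ is the infimum of the radii of the bottlenecks
with at most $k$ points. Let $w_k$ be the same infimum over geometric
bottlenecks. Then $w_k\geq b_{\leq k}$, and $\wfs=w_{n+1}$ by
Carath\'eodory's theorem. We prove sufficiency with $w_k$ and necessity
with $b_{\leq k}$, which is the stronger statement in each case.

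For a map $F$ from $X$ to a Euclidean space and a vector field $\xi$,
not necessarily continuous, put
\[
[F]_\xi(x,x')=\ip{F(x)-F(x')}{dF_x(\xi)-dF_{x'}(\xi)}.
\]
We say that $\xi$ \emph{contracts} $F$ on $U\subset X$ if
$[F]_\xi\leq0$ on $U\times U$.

\begin{lemma}\label{lem:contract}
Let $x_1,\dots,x_j$ be a balanced tuple of $\Theta=(F_1,\dots,F_l)$. If
$\xi$ contracts every $F_a$ on $\{x_1,\dots,x_j\}$, then
$[F_a]_\xi(x_i,x_{i'})=0$ for all $a,i,i'$.
\end{lemma}
\begin{proof}
We have $[\Theta]_\xi=\sum_a[F_a]_\xi$ and
\[
\sum_{i<i'}\lambda_i\lambda_{i'}[\Theta]_\xi(x_i,x_{i'})
=\sum_i\lambda_i\ip{\Theta(x_i)-z}{d\Theta_{x_i}(\xi)}=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $|d\Theta(v)|\geq\sigma|v|$ and $\|D^2\Theta\|\leq K$ on a
convex coordinate chart. If two points of a bottleneck lie in the chart
and satisfy $0<|x-x'|\leq\sigma/K$, then its radius $R$ is at least
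$\sigma^2/(4K)$.
\end{lemma}
\begin{proof}
Write $\Theta(x')-\Theta(x)=d\Theta_x(x'-x)+e$, where
$|e|\leq K|x-x'|^2/2$. Then $|\Theta(x')-\Theta(x)|\geq\sigma|x-x'|/2$.
The two points are equidistant from $z$, so
\[
|\Theta(x')-\Theta(x)|^2=2\ip{\Theta(x')-\Theta(x)}{z-\Theta(x)}
=2\ip{e}{z-\Theta(x)}\leq K|x-x'|^2R.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:algebraic}
Let $X$ be closed and let $\Theta:X\to\RR^n$ be an embedding with
$b_{\leq k}>\beta$. Then every embedding sufficiently $C^2$-close to
$\Theta$ has $b_{\leq k}>\beta$. Moreover, there are nonsingular real
algebraic sets in $\RR^{n+1}$ that are diffeomorphic to $X$, arbitrarily
close to $\Theta(X)$, and have $b_{\leq k}>\beta$.
\end{lemma}
\begin{proof}
Let $\Theta_j\to\Theta$ in $C^2$, and consider bottlenecks of $\Theta_j$
with at most $k$ points whose points, weights and radii converge. The
limit radius is positive by Lemma~\ref{lem:local}. Discarding the points
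of limit weight zero leaves a bottleneck of $\Theta$ with that radius.
This proves the first claim. The second follows, because every closed
smooth submanifold of $\RR^n$ can be approximated in the $C^\infty$
topology by nonsingular real algebraic subsets of $\RR^{n+1}$
\cite{AK}.
\end{proof}

\section{Homology guarantees}\label{sec:homology}

In this section $X\subset\RR^n$ is a smooth closed $m$-manifold and
$k\geq2$. For a finite set $P$ let $P(t)$ be the union of the closed
balls of radius $t$ centered at $P$. We use the following consequence of
the Morse theory of \v{C}ech complexes \cite{BE}. Call $Q\subset P$
\emph{critical} if it lies on a sphere that has no point of $P$ inside
it and has its center in $\conv Q$. If $P$ is in general position and
$0<s<t$, then up to homotopy $P(t)$ is obtained from $P(s)$ by attaching
one cell of dimension $|Q|-1$ for each critical set $Q$ whose sphere has
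radius in $(s,t]$.

\begin{thm}\label{thm:conn}
If $0<r\leq w_k(X)$, then the pair $(X_r,X)$ is $(k-1)$-connected. In
particular $H_i(X)\to H_i(X_r)$ is an isomorphism for $i\leq k-2$, with
any coefficients.
\end{thm}
\begin{proof}
Let $f:(D^i,S^{i-1})\to(X_r,X)$ be a map with $i\leq k-1$. Choose
$0<s<t<r$ such that $2s$ is less than both $r$ and the reach of $X$, and
such that $f(D^i)\subset X_t$. Let $P_j$ be finite sets in general
position with $d_H(P_j,X)\to0$. For large $j$,
\[
X\subset P_j(s)\subset X_{2s},\qquad f(D^i)\subset P_j(t)\subset X_r .
\]
Suppose that infinitely many $P_j$ have a critical set with at most $k$
points and radius in $(s,t]$. A subsequence of the centers converges to
a point $z$ whose distance to $X$ lies in $[s,t]$ and which is in the
convex hull of at most $k$ of its nearest points on $X$. This gives a
geometric bottleneck with at most $k$ points and radius less than
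$w_k(X)$, which is impossible.

So for large $j$ only cells of dimension at least $k$ are attached
between $P_j(s)$ and $P_j(t)$. Hence $f$ can be deformed into $P_j(s)$
relative to $S^{i-1}$. Finally, $X_{2s}$ deformation retracts onto $X$.
\end{proof}

\begin{thm}\label{thm:sample}
Let $E$ be a finite set with $d_H(E,X)<\epsilon\leq w_k(X)/4$. For
$i\leq k-2$ and any coefficients, $H_i(X)$ is isomorphic to the image of
$H_i(E_\epsilon)\to H_i(E_{3\epsilon})$.
\end{thm}
\begin{proof}
We have
$X\subset E_\epsilon\subset X_{2\epsilon}\subset E_{3\epsilon}\subset
X_{4\epsilon}$. By Theorem~\ref{thm:conn}, $H_i(X)$ maps isomorphically
to $H_i(X_{2\epsilon})$ and to $H_i(X_{4\epsilon})$. So it injects into
$H_i(E_{3\epsilon})$, with the same image as $H_i(X_{2\epsilon})$. The
image of $H_i(E_\epsilon)$ lies between these two images.
\end{proof}

The same proof applies to the homotopy groups $\pi_i$ with $i\leq k-2$.

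\begin{cor}\label{cor:all}
Let $k=\lfloor m/2\rfloor+2$ and $d_H(E,X)<\epsilon\leq w_k(X)/4$. The
inclusion of the \v{C}ech complexes of $E$ at radii $\epsilon$ and
$3\epsilon$ determines $H_*(X;\ZZ/2)$. If $X$ is orientable, it
determines $H_*(X;\ZZ)$.
\end{cor}
\begin{proof}
The nerve theorem and Theorem~\ref{thm:sample} give the groups in
degrees $i\leq m/2$. By Poincar\'e duality $H_{m-i}(X)\cong H^i(X)$, and
$H^i$ is determined by $H_i$ and $H_{i-1}$.
\end{proof}

\begin{rem}
For a smooth compact variety, the grid sample of
\cite[Theorem 4.6]{DEG} with grid size $\delta<b_{\leq k}/(4\sqrt n)$
satisfies the hypothesis of Corollary~\ref{cor:all}. Complete
intersections in $\RR^n$ are orientable, so for them this recovers all
integral homology groups.
\end{rem}

\section{Thin spheres}\label{sec:spheres}

Fix $p\geq1$, and put $I=\{0,\dots,p+1\}$ and $d=|I|=p+2$. Let
$V\subset\RR^I$ be the hyperplane of vectors with coordinate sum zero,
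and let $e_w\in V$ be the orthogonal projection of the $w$th standard
basis vector. The \emph{gaps} of $y\in V$ are the $2$-Lipschitz
functions $\gamma_w(y)=y_w-\min_u y_u$. Define
\[
T_p=\bigcup_{S\subset I,\ |S|\leq p}\conv\bigl(\{0\}\cup\{e_w:w\in S\}\bigr).
\]
Equivalently, $y\in T_p$ if at least two gaps of $y$ vanish and the sum
of the gaps is at most $1$. This set is star-shaped about $0$. We regard
$V$ as a subspace of $V\times\RR^I$.

\begin{prop}\label{prop:sphere}
Let $c_p=1/(8d)$. For every $\epsilon>0$ there is a smooth embedding
$\Phi:Y\to V\times\RR^I$ of a standard $p$-sphere $Y$ such that:
\begin{enumerate}
\item[(a)] $d_H(\Phi(Y),T_p)<\epsilon$;
\item[(b)] no balanced tuple with at most $p+1$ points has diameter at
most $c_p$.
\end{enumerate}
Moreover, there is a smooth function $s:Y\to[0,\infty)$, taking the
values $0$ and $1/2$, such that:
\begin{enumerate}
\item[(c)] the only critical point of $s$ in $\{s>0\}$ is a
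nondegenerate maximum;
\item[(d)] on $\{s\leq1/4\}$ we have $|\Phi-e_0|\leq3s+\epsilon$, and on
this set there is a Lipschitz vector field $\xi$ that contracts $\Phi$
and satisfies $ds(\xi)=-s$;
\item[(e)] if $s(x)\geq1/4$ and $|\Phi(x)-\Phi(x')|\leq c_p$, then
$s(x')\geq1/16$.
\end{enumerate}
\end{prop}

\begin{ex}
The set $T_1$ is a tripod. Picture $\Phi(Y)$ as a triangle whose sides
have been pushed in until they almost reach the center. Two nearby
points on different sides can slide towards a common corner, getting
closer as they go, so they do not form a bottleneck. Three points near
the center, one on each side, have no common corner.
\end{ex}

The rest of this section proves the proposition.

\subsection{The construction}
Let $\kappa(x)=xe^{-1/x}$ for $x>0$ and $\kappa(x)=0$ for $x\leq0$. This
function is smooth and convex. The function $\theta$ equal to
$\kappa/\kappa'=x^2/(1+x)$ for $x>0$ and to $0$ for $x\leq0$ is
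Lipschitz, and strictly increasing on $[0,\infty)$. Define
\[
Y=\Bigl\{x\in\RR^I:\ \sum_w\kappa(x_w)=1=\sum_w\kappa(-x_w)\Bigr\},
\qquad t_w=\kappa(x_w).
\]
Some coordinate of $x\in Y$ is negative. So $x\mapsto t$ maps $Y$ onto
the boundary of the standard simplex.

\begin{lemma}\label{lem:ball}
Let $|J|\geq2$ and $H_J=\{x\in\RR^J:\sum\kappa(-x_w)=1\}$. The positive
values of $K(x)=\sum\kappa(x_w)$ on $H_J$ are regular, and the
corresponding sublevel sets are standard balls of dimension $|J|-1$.
\end{lemma}
\begin{proof}
Each line in the direction $\mathbf 1=(1,\dots,1)$ meets $H_J$ once and
transversally, so $H_J\cong\RR^J/\RR\mathbf 1$. The ray through a
nonconstant vector $y$ lifts to $x=\tau y+b(\tau)\mathbf 1$, $\tau>0$.
Differentiating the equation of $H_J$ shows that $-b'$ is a weighted
mean of those $y_u$ for which $x_u<0$. If $x_w>0$, then $y_w$ exceeds
all these $y_u$, so $dx_w/d\tau>0$. Hence $K$ has positive radial
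derivative wherever it is positive. It vanishes near the origin and
tends to infinity, so its positive level sets are radial graphs.
\end{proof}

Taking $J=I$ shows that $Y$ is a standard $p$-sphere. Let $\mu(x)$ be
the second smallest of the $t_w$. We call $\{\mu=0\}$ the \emph{rim} of
$Y$. Its complement is the disjoint union of the \emph{facets}
$F_u=\{x\in Y:x_w>0\text{ for all }w\neq u\}$. The map $x\mapsto t$
identifies $F_u$ with the open face $t_u=0$ of the simplex.

We push each facet inwards by a smoothed minimum. Let $0<\delta<1/(4d)$.
Choose a smooth convex nonincreasing function $\varphi\geq0$ on
$(0,\infty)$ with $\varphi(1+\delta)=1$ that is positive exactly on
$(0,1+2\delta)$. For positive numbers $(t_w)_{w\neq u}$ with minimum
$\mu$, define $h>0$ by $\sum_{w\neq u}\varphi(t_w/h)=1$. Then $h$ is
smooth, homogeneous of degree one and nondecreasing. It is concave,
because $\{h\geq1\}$ is convex. Moreover,
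\begin{equation}\label{eq:h}
\frac{\mu}{1+2\delta}<h\leq\frac{\mu}{1+\delta},\qquad
\sum_w\partial_wh<1,\qquad
\partial_wh=0\ \text{ if }\ t_w\geq(1+2\delta)h .
\end{equation}
The middle inequality follows from $\sum t_w\partial_wh=h$ and $t_w>h$.
Put $h=0$ on the rim and define $\Phi_0:Y\to V$ by
\[
\Phi_0=\sum_wt_we_w+he_u\ \text{ on }F_u,\qquad
\Phi_0=\sum_wt_we_w\ \text{ on the rim}.
\]

This map is smooth. Indeed, by homogeneity and \eqref{eq:h}, the
derivatives of $h$ of order $j$ in $t$ are $O(\mu^{1-j})$ and involve
only variables with $t_w\leq2\mu$. Also
$\kappa^{(j)}(x)=O(x^{-2j}\kappa(x))$ for bounded $x>0$. So the
derivatives of $h$ of order $j$ in $x$ are $O(\kappa(a)a^{-2j})$, where
$a=\min_{w\neq u}x_w$. Thus $h$ is flat along the rim.

On $F_u$ the gaps of $\Phi_0$ are $\gamma_u=0$ and $\gamma_w=t_w-h>0$
for $w\neq u$. They determine $h$, and hence $t$, affinely through
$\sum t_w=1$. On the rim $\gamma_w=t_w$, and two gaps vanish. Therefore
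$\Phi_0$ is an immersion at each point $x$ of a facet, and no other
point of $Y$ has the same image as $x$.

Choose a smooth function $\chi:Y\to[0,1]$ that equals $1$ near the rim
and is supported in $\{\mu<1/(4d)\}$. For small $\eta>0$ let
\[
\Phi(x)=\bigl(\Phi_0(x),\ \eta\chi(x)x\bigr).
\]
By the previous paragraph this is an embedding. As $t$ runs over the
boundary of the simplex, the point with gaps $\max\{t_w-\mu,0\}$ runs
over $T_p$. Since $|h-\mu|\leq2\delta$, property (a) holds when $\delta$
and $\eta$ are small.

\subsection{Tuples in the facets}

\begin{lemma}\label{lem:facets}
No tuple of at most $p+1$ points in the facets is balanced for $\Phi_0$.
\end{lemma}
\begin{proof}
The image of $F_u$ is a hypersurface in $V$. It has the normal vector
$\nu$ with
\[
\nu_u=-1,\qquad
\nu_w=\partial_wh+\frac{1-\sum_{w'}\partial_{w'}h}{d-1}\quad(w\neq u),
\]
and $\nu_w>0$ for $w\neq u$ by \eqref{eq:h}. Let $y,y'$ be two points of
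this hypersurface, with parameters $t,t'$ and normals $\nu,\nu'$. Then
$\ip{\nu}{\nu'}>0$, and concavity gives
\begin{equation}\label{eq:concave}
\ip{\nu}{y'-y}=dh_t(t'-t)-h(t')+h(t)\geq0 .
\end{equation}

Suppose that points $y^i\in\Phi_0(F_{u_i})$ form a balanced tuple. Then
$z=y^i+\alpha_i\nu^i$, where the $\alpha_i$ are not all zero and
\begin{equation}\label{eq:sum}
\sum_i\lambda_i\alpha_i\nu^i=0 .
\end{equation}
Since $|I|=p+2$, some index $v$ differs from all the $u_i$. The $v$th
coordinate of \eqref{eq:sum} shows that some $\alpha_i$ is positive, say
$\alpha_1>0$. Put $u=u_1$.

If $\alpha_i\geq0$, then $u_i$ is the unique smallest coordinate of
$y^i+\alpha_i\nu^i=z$, so $u_i=u$. Conversely, if $u_i=u$, then
\eqref{eq:concave} gives
\[
\alpha_i|\nu^i|^2=\ip{\nu^i}{y^1-y^i}+\alpha_1\ip{\nu^i}{\nu^1}>0 .
\]
So for each $i$, either $u_i=u$ and $\alpha_i>0$, or $u_i\neq u$ and
$\alpha_i<0$. In both cases $\alpha_i\nu^i_u<0$, which contradicts
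\eqref{eq:sum}.
\end{proof}

\subsection{Tuples near the rim}
For $v\in I$ let $U_v=\{x\in Y:\gamma_v(\Phi_0(x))\geq1/(2d)\}$. On
$U_v$ define a Lipschitz vector field $\xi=\xi^v$ by
\[
\xi_w=-\theta(x_w)\quad(w\neq v),\qquad
\xi_v=\frac{1-\kappa(x_v)}{\kappa'(x_v)} .
\]
It fixes the nonpositive coordinates, and it satisfies $dt_w(\xi)=-t_w$
for $w\neq v$ and $dt_v(\xi)=1-t_v$. So it is tangent to $Y$. Let
$\Omega$ be the interior of $\{\chi=1\}$.

\begin{lemma}\label{lem:rim}
For small $\eta$, the field $\xi^v$ contracts $\Phi$ on $U_v$. If
$[\Phi]_\xi(x,x')=0$ and $x\neq x'$, then $x,x'\in\Omega$ and
$\max\{x_w,0\}=\max\{x'_w,0\}$ for all $w$.
\end{lemma}
\begin{proof}
On $U_v$ we have $t_v-h\geq1/(2d)>2\delta h$. So $\partial_vh=0$ by
\eqref{eq:h}, and $dh(\xi)=-h$ by homogeneity. Thus
$d\Phi_0(\xi)=e_v-\Phi_0$ and
\[
[\Phi]_\xi(x,x')=-|\Phi_0(x)-\Phi_0(x')|^2+\eta^2[\chi x]_\xi(x,x').
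\]
If $x,x'\in\Omega$, the last bracket is
$\sum_w(x_w-x'_w)(\xi_w(x)-\xi_w(x'))$. Each $\xi_w$ is a nonincreasing
function of $x_w$, and is strictly decreasing where $x_w\geq0$. This
gives both claims for such pairs.

The compact set $Y\setminus\Omega$ misses the rim. Hence there is a
$c>0$, independent of $\eta$, with $|\Phi_0(x)-\Phi_0(x')|\geq c|x-x'|$
for all $x\notin\Omega$ and $x'\in Y$. The last bracket is
$O(|x-x'|^2)$. So for small $\eta$ we get $[\Phi]_\xi(x,x')<0$ whenever
$x\neq x'$ and one of the two points lies outside $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
We have proved (a). For (b), suppose that at most $p+1$ points $x^i$
form a balanced tuple of diameter at most $c_p$. By
Lemma~\ref{lem:facets}, one of them lies in the support of $\chi$. If
$t_v$ is its largest coordinate, then its gap $\gamma_v$ is at least
$1/d-1/(4d)$. Since $\gamma_v$ is $2$-Lipschitz, the whole tuple lies in
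$U_v$. By Lemmas~\ref{lem:contract} and~\ref{lem:rim}, all $x^i$ lie in
$\Omega$ and have the same positive coordinates.

Let $J$ be the set of the remaining indices. The points are not all
equal, so $|J|\geq2$ and they lie on the rim. Let
$f(x)=\sum_{w\in J}\kappa(-x_w)$ and $\bar x=\sum\lambda_ix^i$. Every
vector in $\RR^J$ orthogonal to $\nabla f(x^i)$ is tangent to $Y$ at
$x^i$ and is killed by $d\Phi_0$. So normality gives
$x^i-\bar x=\alpha_i\nabla f(x^i)$ for some $\alpha_i\in\RR$. By
convexity,
\[
1\geq f(\bar x)\geq f(x^i)+\ip{\nabla f(x^i)}{\bar x-x^i}
=1-\alpha_i|\nabla f(x^i)|^2,
\]
and hence $\alpha_i\geq0$. The coordinates of $\nabla f$ are
nonpositive, so $x^i\leq\bar x$ coordinatewise for every $i$. As $\bar x$
is their mean, all the $x^i$ are equal. This contradiction proves (b).

Apply Lemma~\ref{lem:ball} with $J=I\setminus\{0\}$. It shows that
$\{t_0\geq1/2\}$ is a standard ball in $Y$, on which $1-t_0$ has no
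positive critical value. The closure of its complement is a standard
ball too \cite{Pal}. So $s=1-t_0$ extends from the first ball to a
function on $Y$ that satisfies (c) and exceeds $1/2$ elsewhere.

On $\{s\leq1/2\}$ we have $h\leq s$, so $\gamma_0\geq1-2s$ and
$|\Phi_0-e_0|\leq3s$. In particular $\{s\leq1/4\}\subset U_0$, and (d)
holds with $\xi=\xi^0$. Finally, $s\geq1/4$ implies
$\gamma_0\leq t_0\leq3/4$, while $s<1/16$ implies $\gamma_0>7/8$. Since
$2c_p\leq1/8$, this gives (e).
\end{proof}

\begin{ex}\label{ex:wfs}
The sphere $X=\Phi(Y)$ has $b_{\leq p+1}\geq c_p/2$. On the other hand
$X\subset(T_p)_\epsilon\subset X_{2\epsilon}$, and the middle set is
contractible. So $\wfs(X)\leq w_{p+2}(X)<2\epsilon$ by
Theorem~\ref{thm:conn}. For $p\geq2$, Corollary~\ref{cor:all} therefore
applies at a fixed density while the weak feature size tends to zero.
\end{ex}

\section{Hiding homology}\label{sec:hide}

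Fix $m$ and $k\geq2$, and put $c=1/(8(m+2))$. Constants implied by
$O(\epsilon)$ depend only on $m$.

\subsection{Fillings}

\begin{defn}\label{def:filling}
Let $B$ be a closed $(m-1)$-manifold. A \emph{$k$-filling} of $B$ is a
compact $m$-manifold $W$ with a smooth embedding $\Theta$ into a
Euclidean space and a Lipschitz function $r:W\to[0,2]$, subject to the
following conditions. The function $r$ is smooth without critical points
on $\{r>0\}$, the power $r^N$ is of class $C^2$ for $N\geq3$, and
$\partial W=\{r=2\}$. The \emph{collar} $\{r\geq1/2\}$ is identified
with $B\times[1/2,2]$, with $r$ as the second coordinate. Moreover:
\begin{enumerate}
\item[(F1)] There are finitely many compact sets $U\subset W$, each
carrying a Lipschitz vector field $\xi$ that contracts $\Theta$ on $U$
and satisfies $dr(\xi)=-r$ where $r>0$. Every subset of $W$ whose image
has diameter at most $c$ lies in one of these sets.
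\item[(F2)] No balanced tuple of $\Theta$ that lies in $\{r=0\}$ and has
at most $k$ points has diameter at most $c$.
\end{enumerate}
Two fillings of $B$ are \emph{$\epsilon$-close} if their embeddings
differ by at most $\epsilon$ on the collar, and the images of their
\emph{cores} $\{r\leq1/2\}$ are at Hausdorff distance at most
$\epsilon$.
\end{defn}

To compare embeddings in different dimensions we append zero
coordinates. The next result says that the rest of the manifold plays no
role.

\begin{prop}\label{prop:glue}
Let $M$ be a compact $m$-manifold with boundary components
$B_1,\dots,B_l$. Suppose that each $B_j$ has two $\epsilon$-close
$k$-fillings. Then the $2^l$ closed manifolds obtained by attaching one
filling to each $B_j$ have embeddings in one space, all with
$b_{\leq k}\geq c/2$ and at mutual Hausdorff distances at most
$2\epsilon$.
\end{prop}
\begin{proof}
Let $X$ be one of these manifolds. Translate the fillings, by vectors
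that depend only on $j$, so that fillings of different $B_j$ are more
than $c$ apart. Multiply their embeddings by a fixed function of $r$
with values in $[0,1]$ that equals $1$ for $r\leq3/2$ and vanishes near
$r=2$. Extending by zero gives a smooth map $\Theta$ on $X$. Extend $r$
smoothly over $M$ with $r\geq2$, and choose a smooth embedding
$g:X\to\RR^{2m+1}$. The part $\{r\geq1/2\}$ is common to all $2^l$
manifolds, and we make the same choice of $r$ and $g$ on it for all of
them. For a large integer $N$ put
\[
P=r^N\cdot(1,g),\qquad F=(\Theta,P).
\]
The map $P$ is an injective immersion on $\{r>0\}$, and $P$ and $dP$
vanish on $\{r=0\}$. So $F$ is an embedding. On $\{r\geq1/2\}$ the maps
$F$ of different manifolds differ by at most $\epsilon$. On the cores
$P\to0$ as $N\to\infty$. This gives the bound on the Hausdorff
distances.

Below, $K$ denotes constants that do not depend on $N$. For $x,x'\in X$
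we have
\begin{equation}\label{eq:P}
|r(x)^N-r(x')^N|+r(x)^N|g(x)-g(x')|\leq K|P(x)-P(x')| .
\end{equation}
Suppose that $F$ has a bottleneck with at most $k$ points and radius
less than $c/2$.

Assume first that one of its points $x$ has $r(x)\geq3/2$, and put
$a=r(x)^N$. By \eqref{eq:P}, all its points lie within $K(2/3)^N$ of
$x$. Work in a fixed finite atlas. On the ball of radius $1/N$ about $x$
the ratio $r^N/a$ is bounded above and below, so $|dF(v)|\geq a|v|/K$
and $\|D^2F\|\leq KN^2a$. For large $N$, Lemma~\ref{lem:local} applies
and bounds the radius below by $a/(KN^2)$. This exceeds $c$ for large
$N$, a contradiction.

So all the points satisfy $r<3/2$. They lie in a single filling, and
hence in one of the sets $U$ of (F1), with its field $\xi$. There
\[
dP(\xi)=-NP+r^N\cdot(0,dg(\xi)).
\]
The map $dg(\xi)$ is bounded and Lipschitz. So by \eqref{eq:P}, the
values of the last term at $x$ and $x'$ differ by at most
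$K|P(x)-P(x')|$. Hence
\[
[P]_\xi(x,x')\leq-(N-K)|P(x)-P(x')|^2 .
\]
For $N>K$, Lemma~\ref{lem:contract} shows that $P$ is constant on the
bottleneck. Since $P$ is injective on $\{r>0\}$, the bottleneck lies in
$\{r=0\}$. It is then a balanced tuple of $\Theta$, contrary to (F2).
\end{proof}

\subsection{Disc bundles}
We now fill sphere bundles with disc bundles. The base may be a point.

\begin{lemma}\label{lem:bundle}
Let $\pi:E\to Y$ be a Euclidean vector bundle over a closed manifold,
with unit sphere bundle $B$. Let $C_0\subset\dots\subset C_l$ be closed
convex subsets of a Euclidean space. Let $\Phi:Y\to C_0$ be a smooth
embedding that has no balanced tuple with at most $k$ points and
diameter at most $c$. Put $S_0=\Phi\circ\pi$, and let $S_j:B\to C_j$,
for $1\leq j\leq l$, be smooth maps such that $S_{j-1}(b)$ is the point
of $C_{j-1}$ nearest to $S_j(b)$.

Then for every $\epsilon>0$ the disc bundle of $E$ is a $k$-filling of
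$B$ with embedding $\Theta=(\Theta',\Theta'')$, where
$|\Theta''|\leq\epsilon$, where $\Theta'=S_l$ on the collar, and where
$\Theta'$ maps the core onto the union of $\Phi(Y)$ and the segments
$[S_{j-1}(b),S_j(b)]$.
\end{lemma}
\begin{proof}
Choose a smooth map $\iota$ from $E$ to a Euclidean space that is a
linear isometry on each fiber and an injective immersion off the zero
section. For instance, take $\iota(v)=\iota_0(v)\otimes u(\pi v)$, where
$\iota_0$ is a fiberwise linear isometry and $u$ embeds $Y$ in an open
unit hemisphere.

Let $\rho(t)=\exp(-\kappa(1-t)/t)$ for $t>0$ and $\rho(t)=0$ for
$t\leq0$. This function is smooth and equals $1$ for $t\geq1$. On
$(0,1)$ the function $\kappa(1-t)/t$ is decreasing and strictly convex,
so there $\rho/\rho'$ is positive and strictly increasing. On
$W=\{v\in E:|v|\leq l+3\}$ put $r=\max\{|v|-l-1,0\}$ and
\[
\Theta'(v)=\Phi(\pi v)+\sum_{j=1}^l\rho(|v|-j)\,(S_j-S_{j-1})(v/|v|),
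\qquad \Theta''=\eta\iota ,
\]
with $\eta>0$ small. Then $\Theta$ is an embedding, and only (F1) and
(F2) need proof.

Let $\sigma\geq0$ be a nondecreasing function with $\sigma(0)=0$, and
let $\xi=-\sigma(|v|)\,v/|v|$. Write $\sigma,\sigma'$ for its values at
$|v|,|v'|$, and $\omega$ for the angle between $\iota(v)$ and
$\iota(v')$. Then
\begin{equation}\label{eq:radial}
[\iota]_\xi(v,v')=-(\sigma-\sigma')(|v|-|v'|)
-(1-\cos\omega)(\sigma|v'|+\sigma'|v|)\leq0 .
\end{equation}
For $\sigma=r$ we have $d\Theta'(\xi)=0$, which gives (F1) with $U=W$.

For (F2), suppose that $v_1,v_2,\dots$ is a balanced tuple in $\{r=0\}$
with at most $k$ points and diameter at most $c$. Let
$R=|v_1|=\max|v_i|$. If $R=0$, the tuple is balanced for $\Phi$, which
is excluded. For $R>0$ we define $\sigma$ on $[0,R]$ as follows.

If $j<R<j+1$ for some $1\leq j\leq l$, let $\sigma(t)=0$ for $t\leq j$
and $\sigma(t)=(\rho/\rho')(t-j)$ for $t>j$. Let $\pr$ be the nearest
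point projection onto $C_{j-1}$. At points with $j<|v|\leq R$ we have
$\pr\Theta'=S_{j-1}$, and at points with $|v|\leq j$ we have
$\Theta'\in C_{j-1}$. In both cases
$d\Theta'(\xi)=-(\Theta'-\pr\Theta')$. The map $y\mapsto y-\pr y$ is
monotone, being the gradient of a convex function. So $\xi$ contracts
$\Theta'$. For all other $R$, let $\sigma(R)=1$ and $\sigma(t)=0$ for
$t<R$. Then $d\Theta'(\xi)=0$ on the tuple.

In either case Lemma~\ref{lem:contract} gives
$[\iota]_\xi(v_1,v_i)=0$ for all $i$. Since $\sigma(R)>\sigma(t)$ for
$t<R$, formula \eqref{eq:radial} forces $\iota(v_i)=\iota(v_1)$. So all
the points coincide, a contradiction.
\end{proof}

\subsection{Three pairs of fillings}
Fix a small $\epsilon>0$. In the next two lemmas $(Y_1,\Phi_1,s_1)$ and
$(Y_2,\Phi_2,s_2)$ are the spheres of dimensions $p$ and $q$ given by
Proposition~\ref{prop:sphere}. Note that $c\leq c_p,c_q$ when
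$p,q\leq m$.

\begin{lemma}\label{lem:surgery}
If $p+q=m-1$ and $p,q\geq k-1$, then $S^p\times D^{q+1}$ and
$D^{p+1}\times S^q$ are $O(\epsilon)$-close $k$-fillings of
$S^p\times S^q$. If $m=k=2$, then the M\"obius band and the disc are
$O(\epsilon)$-close $2$-fillings of the circle.
\end{lemma}
\begin{proof}
Identify $S^p\times S^q$ with $Y_1\times Y_2$. Apply
Lemma~\ref{lem:bundle} to the trivial bundle over $Y_1$, with $l=1$,
$S_0=(\Phi_1,0)$ and $S_1=(\Phi_1,\Phi_2)$. Here $C_0$ is the first
factor of the target and $C_1$ is the whole target. Then do the same
with the factors exchanged. The two maps $\Theta'$ agree on the collar.
Since $T_p$ and $T_q$ are star-shaped, the images of both cores are
within Hausdorff distance $O(\epsilon)$ of $T_p\times T_q$.

For the second claim let $p=1$. Apply the lemma to the M\"obius bundle
$\pi$ over $Y_1$ with $l=0$. Its sphere bundle $B$ is a circle. Then
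apply it to the plane, as a bundle over a point, with $C_0=\{0\}$ and
$S_1=\Phi_1\circ\pi|_B$. The maps $\Theta'$ again agree on the collar,
and the images of both cores are within $O(\epsilon)$ of $T_1$.
\end{proof}

\begin{lemma}\label{lem:wedge}
If $p+q=m$ and $p,q\geq k-1$, then the ball $D^m$ and the complement of
an open ball in $S^p\times S^q$ are $O(\epsilon)$-close $k$-fillings of
$S^{m-1}$.
\end{lemma}
\begin{proof}
Let $a=\min\{\epsilon^2,1/128\}$. For a positive integer $L$ define, on
$Y_1\times Y_2$,
\[
r=(s_1s_2/a)^L,\qquad W=\{r\leq2\},\qquad \Theta=(\Phi_1,\Phi_2).
\]
By (c), the only critical point of $r$ in $\{r>0\}$ is a nondegenerate
maximum. So $\{r\geq2\}$ is a standard ball, and the level set
$B=\{r=1\}$ is a standard sphere that does not depend on $L$. The collar
shrinks to $B$ as $L$ grows. Choose $L$ so large that $\Theta$ varies by
at most $\epsilon$ along each line $\{b\}\times[1/2,2]$ of the collar.

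Consider a subset of $W$ whose image has diameter at most $c$. If it
contains a point with $s_1>1/4$, then by (e) all its points have
$s_1\geq1/16$, and hence $s_2\leq32a\leq1/4$. So it lies in
$\{s_1\leq1/4\}$ or in $\{s_2\leq1/4\}$. On these sets the fields of
(d), divided by $L$ and acting on the corresponding factor, give (F1). A
balanced tuple of $\Theta$ projects to a balanced tuple in at least one
factor, so (b) gives (F2). Thus $W$ is a $k$-filling.

Let $T=(T_p\times\{e_0\})\cup(\{e_0\}\times T_q)$. On $W$ one of
$s_1,s_2$ is $O(\epsilon)$, so $\Theta(W)$ lies within $O(\epsilon)$ of
$T$ by (a) and (d). Conversely, every $y\in Y_1$ with
$s_1(y)\geq\sqrt a$ is the first coordinate of a point of $B$ with
$s_2\leq\sqrt a$. The other points of $Y_1$ are mapped to within
$O(\epsilon)$ of $e_0$, and the same holds with the factors exchanged.
So $\Theta(B)$, and likewise the image of the core, are within Hausdorff
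distance $O(\epsilon)$ of $T$.

For the ball we use Lemma~\ref{lem:bundle} over a point, with $l=2$. Let
$C_0=\{(e_0,e_0)\}$, let $C_1$ be the product of the two rays
$[0,\infty)e_0$, and let $C_2$ be the whole space. Choose smooth
functions $\tau_+\geq0\geq\tau_-$ on $\RR$ with $\tau_+\tau_-=0$ that
are within $\epsilon$ of $\max\{\alpha,0\}$ and $\min\{\alpha,0\}$,
respectively. In each factor write $\Theta|_B=\alpha e_0+y^\perp$ with
$y^\perp\perp e_0$, and put
\[
S_1=\tau_+(\alpha)e_0,\qquad
S_2=(\tau_+(\alpha)+\tau_-(\alpha))e_0+y^\perp .
\]
Then $S_1$ is the point of $C_1$ nearest to $S_2$, and
$S_2=\Theta|_B+O(\epsilon)$. So the two fillings are $O(\epsilon)$-close
on the collar, and the image of the core of the ball comes within
$O(\epsilon)$ of every point of $T$.

It remains to show that the segments $[S_0,S_1]$ and $[S_1,S_2]$ stay
within $O(\epsilon)$ of $T$. Let $\pr$ denote projection onto $C_1$, or
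onto one of its two rays. It is $1$-Lipschitz, so it suffices to show
that $T$ contains $[(e_0,e_0),\pr y]$ and $[\pr y,y]$ for every
$y\in T$. By symmetry let $y=(y_1,e_0)$. Then
$\pr y=(\pr y_1,e_0)$ with $\pr y_1\in[0,e_0]$, so the first segment
lies in $T$. If $\ip{y_1}{e_0}\leq0$, then $\pr y_1=0$, and the second
segment lies in $T$ because $T_p$ is star-shaped. Otherwise, since
$\ip{e_w}{e_0}<0$ for $w\neq0$, one of the simplices defining $T_p$
contains both $y_1$ and $e_0$. That simplex contains $[\pr y_1,y_1]$.
\end{proof}

\subsection{Indistinguishable manifolds}

\begin{thm}\label{thm:hide}
Let $X$ be a closed $m$-manifold and $k\geq2$. Fix finitely many of the
following operations, supported in pairwise disjoint subsets of $X$:
\begin{enumerate}
\item connected sum with $S^p\times S^q$, where $p+q=m$ and
$p,q\geq k-1$;
\item surgery on an embedded $S^p\times D^{q+1}$, where $p+q=m-1$ and
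$p,q\geq k-1$;
\item connected sum with $\RR P^2$, if $m=k=2$.
\end{enumerate}
Then the manifolds obtained by performing any subset of these operations
are $k$-indistinguishable.
\end{thm}
\begin{proof}
Let $M$ be obtained from $X$ by removing the interiors of the balls and
of the sets $S^p\times D^{q+1}$. By Lemmas~\ref{lem:surgery}
and~\ref{lem:wedge}, each boundary component of $M$ has two
$O(\epsilon)$-close $k$-fillings. One of them restores $X$ and the other
performs the operation. Apply Proposition~\ref{prop:glue}, scale by
$4/c$, and apply Lemma~\ref{lem:algebraic}. Since $c$ does not depend on
$\epsilon$, the theorem follows.
\end{proof}

\begin{cor}\label{cor:two}
Any two closed connected surfaces are $2$-indistinguishable, and so are
any two closed connected orientable $3$-manifolds. For $m\geq4$, every
finitely presented group is the fundamental group of a closed
$m$-manifold that is $2$-indistinguishable from $S^m$.
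\end{cor}
\begin{proof}
Every closed connected surface is obtained from $S^2$ by operations (1)
or (3). Every closed connected orientable $3$-manifold is obtained from
$S^3$ by surgery on a framed link \cite{Lic,Wal}. In both cases, perform
the operations for the two manifolds in disjoint balls.

For the last claim, let $X$ be a connected sum of copies of
$S^1\times S^{m-1}$, one for each generator. Choose disjoint framed
circles representing the generators and the relators. Surgery on the
standard generating circles gives $S^m$. Surgery on the relator circles
gives a manifold with the prescribed group.
\end{proof}

\begin{thm}\label{thm:main}
Let $k\geq2$ and $0\leq i\leq m$. Bottlenecks of order at most $k$
determine the $i$th mod $2$ Betti number of closed $m$-manifolds if and
only if $k\geq\min\{i,m-i\}+2$. The same holds for nonsingular real
algebraic sets, and for Betti numbers over any field if the manifolds
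are required to be orientable.
\end{thm}
\begin{proof}
By Poincar\'e duality we may assume that $i\leq m/2$. Let $k\geq i+2$,
and suppose that
\[
d_H(X,X')<\epsilon=\tfrac14\min\{b_{\leq k}(X),\,b_{\leq k}(X')\}.
\]
A sufficiently dense finite set $E\subset X$ is at Hausdorff distance
less than $\epsilon$ from both $X$ and $X'$. So $H_i(X)\cong H_i(X')$ by
Theorem~\ref{thm:sample}.

If $k\leq i+1$, then $i$ and $m-i$ are both at least $k-1$. By
Theorem~\ref{thm:hide}, the orientable manifolds $S^m$ and
$S^i\times S^{m-i}$ are $k$-indistinguishable. Their $i$th Betti numbers
differ over every field.
\end{proof}

\begin{rem}
The examples have large codimension, and we do not bound their degrees
as $\epsilon\to0$. So the theorem does not exclude better guarantees for
hypersurfaces, or for varieties of a fixed degree. We also do not know
whether any two closed connected manifolds of the same dimension
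$m\geq3$ are $2$-indistinguishable.
\end{rem}

\end{document}
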